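# Weak-field scaling of the one-dimensional Anderson model in an electric field: Exact scaling functions vs. anomalous participation ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenstates of a one-dimensional (1D) Anderson chain in a constant field $F$, when field and disorder tend to zero at a fixed ratio $\lambda_\infty=l_\infty/l_{\rm el}$ of the Anderson and Stark lengths. Numerical work has suggested that all generalized localization lengths $L_q$ scale with $\lambda_\infty$ in infinite samples, and with one further parameter in finite samples. We prove this, and give the scaling functions, for $q$ below an explicit threshold $q_c\in[3/2,2)$. Above the threshold the law fails whenever the sample contains a classical turning point. The mean participation ratios then have anomalous exponents, which we determine exactly. In particular, the standard case $q=2$ violates one-parameter scaling at every $\lambda_\infty$.

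## I. Introduction

An electron on a 1D lattice can be localized by disorder or by a uniform electric field. Random site energies produce exponentially decaying states with a length $l_\infty$ [1]. A field produces a Stark ladder of factorially decaying states with a length $l_{\rm el}=1/F$ [2].

The competition between the two mechanisms has mostly been treated by scaling hypotheses, first for band random matrices [3]. For the Anderson chain, Weiss, Kottos and Geisel [4] examined numerically the entropic length $L_1$ and the participation length $L_2$. They concluded that $L_q/l_{\rm el}$ depends only on $\lambda_\infty$ in infinite samples, and that a sample of size $N$ needs only the further parameter $\lambda_N=l_\infty/N$. They fitted the scaling functions for $q=1,2$. From the scaling of the distribution of eigenvector components they inferred the same law for all $q$.

Analytical results exist for neighbouring problems. At zero field the lengths $L_q$ are known [5]. Rifkind and Virág [6] proved that the envelope of a weakly disordered eigenstate is the exponential of a Brownian motion with drift; see Refs. [7,8] for extensions. In the continuum, a field causes power-law localization and a delocalization transition [9]. Power-law states also occur in tridiagonal $\beta$ ensembles [10] and have been related to multifractality [11]. To our knowledge, none of this work decides the law of Ref. [4]. Doing so requires control of normalized eigenstates up to and beyond the turning points, including rare configurations of the disorder.

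In this paper we decide the law for every $q\ge1$ except the threshold $q_c$ itself. Let $\sigma^2$ be the variance of the site energies and $g=\lim\sigma^2/2F$. At the energy used in Ref. [4], $g=3/\lambda_\infty$. We find that $L_1$ and the distribution of components do scale. For $q=2$, scaling would require the mean inverse participation ratio to be of order $F$. We prove instead that

$$
\langle P_2\rangle=F^{\tau_2+o(1)},\qquad
\tau_2=\begin{cases}1-\dfrac{2g}3,&0<g\le\frac13,\\[2mm] \dfrac23+\dfrac{(1-g)^2}{12g},&\frac13\le g\le1,\\[2mm] \dfrac23,&g\ge1.\end{cases}\tag{1}
$$

Section II introduces the model and estimates its transfer matrices. Section III defines the localization lengths and expresses averages over eigenstates through solutions at fixed energy. Section IV treats infinite and finite samples, and Section V the distribution of components. Section VI summarizes the results.

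## II. The model and its transfer matrices

With unit hopping and charge, the eigenvalue equation is

$$E\varphi_n=\varphi_{n+1}+\varphi_{n-1}+(\epsilon_n+Fn)\varphi_n,\qquad \epsilon_n=\sigma\xi_n .\tag{2}$$

The $\xi_n$ are independent, identically distributed and bounded, with mean zero and variance one. We assume that their law dominates a positive multiple of Lebesgue measure on some interval. This includes the box distribution of Ref. [4].

The sample is either $\mathbb Z$, or $\{1,\dots,N\}$ with Dirichlet walls. Energies lie in a window $I$ centred at $E_0\in(-2,2)$, with $F\ll|I|\ll1$. All limits are taken as

$$F\to0,\qquad \sigma^2/2F\to g\in(0,\infty),\qquad FN\to b\in(0,\infty),\quad b\ne2+E_0,\tag{3}$$

where the last condition concerns finite samples only. For $E_0\neq0$ one has $l_\infty\sim2(4-E_0^2)/\sigma^2$ [12]. Thus (3) is the weak-field limit at fixed $\lambda_\infty=(4-E_0^2)/g$ and $\lambda_N=\lambda_\infty/b$.

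Constants $C,c>0$ do not depend on $F$, on $E\in I$, or on the block indices introduced below. We call an event *negligible* if it is defined independently of $E$ and its probability is smaller than every power of $F$. By the min-max principle, $I$ contains at most $C/F$ eigenvalues. Negligible events can therefore be dropped from sums of bounded quantities over eigenstates.

Put $\psi_n=(-1)^n\varphi_n$ and $x_n=Fn-E$. Then

$$\psi_{n+1}+\psi_{n-1}=(x_n+\epsilon_n)\psi_n.\tag{4}$$

Let $\psi^-$ and $\psi^+$ be the solutions that decay, or obey the wall condition, on the left and on the right respectively. Between the turning points $x=\pm2$ we write

$$x_n=2\cos k_n=2\tanh s_n,\qquad 0<k_n<\pi .$$

The reflection $\psi_n\mapsto(-1)^n\psi_{-n}$, with $E\mapsto-E$ and $\xi_n\mapsto-\xi_{-n}$, preserves our assumptions and exchanges the turning points. It suffices to discuss the right one.

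Set $S=\lfloor\frac13\ln(1/F)\rfloor$, $\ell=\lfloor F^{-1/3}\rfloor$ and $K_*=\lfloor\ln(1/F)\rfloor$. We divide the chain into blocks $B_j$, with first site $n_j$ and length $M_j$.

* The *inner blocks* are $B_j=\{n:j\le s_n<j+1\}$ for $-S\le j<S$. On them set $h_n=\sin k_n=1/\cosh s_n$, $c_n=\cos k_n$ and $K=0$. Then $h_n\asymp e^{-|j|}$ and $M_j\asymp e^{-2|j|}/F$.
* The *outer blocks* $B_{S+K}$, $K\ge0$, are the consecutive intervals of $\ell$ sites that follow. On them set $h_n=\sqrt{K+1}\,F^{1/3}$ and $c_n=1$. We need their transfer matrices only for $K\le K_*+1$, where $x_n-2=h_n^2+O(F^{2/3})$.

A real solution is described by the Prüfer variable

$$z_n=|z_n|e^{i\theta_n}=\frac{c_n\psi_n-\psi_{n-1}}{\sqrt{h_n}}+i\sqrt{h_n}\,\psi_n .\tag{5}$$

The transfer matrices of $z_n\in\mathbb R^2$ have determinant one, so each has the same norm as its inverse. Let $\Lambda_j\ge1$ be the largest norm of the transfer matrices from $n_j$ to the sites $n_j,\dots,n_{j+1}$. Within one block we abbreviate $M=M_j$, $\Lambda=\Lambda_j$ and $h=h_{n_j}$.

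**Lemma 1.** (a) For every $r\ge0$, $\mathbb E\Lambda^r\le C_re^{r\sqrt K}$.

(b) Let $j\ge0$, $\delta>0$ and $|z_{n_j}|=1$. All but $\delta M$ of the neighbouring pairs in $B_j$ satisfy $\psi_n^2+\psi_{n+1}^2\ge c_\delta h^{-1}\Lambda^{-6}$. In particular,

$$cMh^{-1}\Lambda^{-6}\le\sum_{n\in B_j}\psi_n^2\le CMh^{-1}\Lambda^2 .\tag{6}$$

*Proof.* (a) In an inner block one step is

$$z\mapsto e^{ik_n}(z+v_n\,{\rm Im}\,z),\qquad v_n=\epsilon_n/h_n,\tag{7}$$

followed by the replacement $k_n\to k_{n+1}$ in (5), which is a matrix $1+O(1/M)$. In an outer block the nonrandom part of a step is $\begin{pmatrix}1&h\\h&1\end{pmatrix}+O(1/M)$. Changes of coordinates between blocks are bounded.

In both cases the random part of a step is centred and of size $\sigma/h\le CM^{-1/2}$. By Taylor expansion, the conditional mean of $|z_{n+1}/z_n|^r$ is at most $\exp[(r\sqrt K+C_r)/M]$. The maximal inequality for nonnegative supermartingales gives $\mathbb P(\Lambda>te^{\sqrt K})\le C_rt^{-r}$ for every $r$, which proves (a).

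(b) Put $y_n=\sqrt h\,\psi_n$. For $j\ge0$ we have

$$|z_n|\asymp|y_n|+|y_n-y_{n-1}|/h,\qquad |y_{n+1}-2y_n+y_{n-1}|\le Ch|y_n|,$$

and $\Lambda^{-1}\le|z_n|\le\Lambda$. Let $t_1=c/\Lambda$ with $c$ small. On a maximal run of sites with $|y_n|\le t_1$, the increments of $y$ have size at least $c'h/\Lambda$ and cannot change sign. Such a run contains at most $Ct_2\Lambda/h$ pairs with $|y_n|,|y_{n+1}|\le t_2$.

The total variation of $y$ is at most $CMh\Lambda$, and $Mh\ge c$. Hence at most $CMh\Lambda^2$ runs reach $|y|\le t_1/2$. For $t_2\le t_1/2$ there are therefore at most $Ct_2\Lambda^3M$ such pairs in all. Take $t_2$ to be a small multiple of $\delta\Lambda^{-3}$. ∎

The same proof applies to any $s$-interval of fixed length in a fixed compact set. We also use such intervals as blocks.

Next comes a diffusion limit, of the type known at zero field [13].

**Lemma 2.** Fix $T$. Start a solution with an arbitrary phase at a site $n'$ with $S-|s_{n'}|\to\infty$. As functions of $t=s_n-s_{n'}\in[0,T]$,

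$$\Big(\ln\Big|\frac{z_n}{z_{n'}}\Big|^2,\ \ \theta_n-\theta_{n'}-\sum_{m=n'}^{n-1}\frac{k_m+k_{m+1}}2\Big)\ \Longrightarrow\ \Big(gt+\sqrt{2g}\,\omega(t),\ \sqrt{3g/2}\,\omega'(t)\Big),$$

where $\omega,\omega'$ are independent standard Brownian motions. The convergence is uniform in the energy, starting point and initial phase. On fixed $s$-intervals, $F\sum\psi_n^2$ converges jointly to $\int|z|^2ds/\cosh s$. The same holds for propagation to the left.

*Proof.* Let $d_n=F/2h_n^2$, so that $s_{n+1}-s_n=d_n+O(d_n^2)$ and $\mathbb Ev_n^2=(4g+o(1))d_n$. At fixed $\psi$, Eq. (5) gives $\partial_kz=\frac i2z-\frac{e^{ik}}{2\sin k}\bar z$. Combining this with (7),

$$\ln\frac{z_{n+1}}{z_n}=i\frac{k_n+k_{n+1}}2+\frac{v_n}{2i}(1-e^{-2i\theta_n})+\frac{v_n^2}8(1-e^{-2i\theta_n})^2+\frac{d_n}2e^{-ik_n-2i\theta_n}+O(d_n^{3/2}).\tag{8}$$

We claim that the partial sums of $d_nf(k_n)e^{2im\theta_n}$ tend to zero uniformly in probability, for smooth $f$ and $m=\pm1,\pm2$. The sites with $|s_n|<\varepsilon$ contribute $O(\varepsilon)$. Elsewhere, the coefficients $d_nf(k_n)/(e^{2imk_n}-1)$ have supremum and total variation $O_\varepsilon(F/h_{n'}^3)=o(1)$. Moreover,

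$$(e^{2imk_n}-1)e^{2im\theta_n}=e^{2im\theta_{n+1}}-e^{2im\theta_n}+\mu_n+O(d_n),$$

where $\mu_n$ is a martingale difference of size $O(\sqrt{d_n})$. Summation by parts and Doob's inequality prove the claim.

Since $\sum d_n^2\to0$, we may replace $v_n^2$ in (8) by its mean. The drifts of $\ln|z|^2$ and of the reduced phase are then $g$ and $0$. Their martingale increments are $v_n\sin2\theta_n$ and $-v_n\sin^2\theta_n$. By the claim, their variances per unit $t$ tend to $2g$ and $3g/2$, and their covariance tends to zero. The martingale invariance principle gives the limit.

The statement about the norm follows from $F\psi_n^2=d_nh_n|z_n|^2(1-\cos2\theta_n)$. Finally, the Prüfer variable of the reflected solution is $\pm e^{-ik_n}z_{n+1}(1+O(d_n))$, which gives the leftward statement. ∎

Let $X_j$ be the increment of $\ln|z|^2$ across $B_j$, in the direction of propagation. Lemmas 1 and 2 give, for every real $a$,

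$$\mathbb E\big[e^{aX_j}\mid\text{preceding blocks}\big]\to e^{ga(1+a)}\quad\text{uniformly as }S-|j|\to\infty .\tag{9}$$

In products over inner blocks we may thus bound each factor by $e^{ga(1+a)+\varepsilon}$. The boundedly many exceptions cost a constant, by Lemma 1.

Beyond the turning point, fluctuations of the potential can trap a state. We need a quantitative bound on this. Define the *leading index* of $\psi^+$ as the least $K\ge0$ that maximizes $e^K\max_{B_{S+K}}(\psi^+_n)^2$. Past a wall, $\psi^+$ is continued by zero. Also put

$$Z_j^+=\frac F{|z^+_{n_j}|^2}\sum_{n\ge n_j}(\psi_n^+)^2,\qquad Z_j^-=\frac F{|z^-_{n_j}|^2}\sum_{n<n_j}(\psi_n^-)^2 .$$

**Lemma 3.** Suppose the sample contains the right turning point.

(a) There are events $\mathcal L_K$, $0\le K\le K_*$, determined by the disorder in $B_{S+K-1}\cup B_{S+K}\cup B_{S+K+1}$, with

$$\mathbb P(\mathcal L_K)\le C\exp\Big(-\frac{3K^{3/2}}{4g}\Big).\tag{10}$$

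Outside a negligible event, the leading index $K$ is at most $K_*$ and $\mathcal L_K$ occurs.

(b) The variables $e^jZ_j^+$ are bounded in probability, uniformly in $0\le j\le S$.

*Proof.* (a) For $K$ below a large constant, let $\mathcal L_K$ be the sure event. Otherwise let $\nu_n$ equal one on $B_{S+K}$ and fall linearly to zero across the two adjacent blocks. If $K$ is the leading index, then $\phi=\nu\psi^+$ satisfies

$$\|\nabla\phi\|^2+\sum_n(x_n-2+\epsilon_n)\phi_n^2=\sum_n(\nu_{n+1}-\nu_n)^2\psi_n^+\psi^+_{n+1}\le \frac C\ell\|\phi\|_\infty^2.\tag{11}$$

For $K\le K_*$ we have $x_n-2\ge\kappa^2:=(K-C_0)F^{2/3}$ on the three blocks. Write $Q(\phi)=\|\nabla\phi\|^2+\kappa^2\|\phi\|^2$. Since $\|\phi\|_\infty^2\le\|\phi\|\|\nabla\phi\|\le Q/2\kappa$, Eq. (11) implies

$$\Gamma:=\sup_{Q(\phi)\le1}\Big(-\sum_n\epsilon_n\phi_n^2\Big)\ge1-\frac C{\sqrt K},$$

where the supremum is over $\phi$ supported in the three blocks. Let $\mathcal L_K$ be this event.

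Summation by parts and Doob's inequality give $\mathbb E\Gamma\le C\sigma\sqrt\ell/\kappa\le C/\sqrt K$. Each term $\epsilon_n\phi_n^2$ is bounded in modulus by $A=CF^{1/6}$. The variance of each sum is at most

$$\sigma^2\|\phi\|^3\|\nabla\phi\|\le\Sigma^2:=\frac{3\sqrt3\,\sigma^2}{16\kappa^3}.$$

We apply the Klein–Rio inequality [14]. For a supremum over a countable family of sums of independent centred terms, with each term bounded by $A$ and each sum of variance at most $\Sigma^2$, it states that

$$\mathbb P(\Gamma\ge\mathbb E\Gamma+t)\le\exp\Big[-\frac{t^2}{2\Sigma^2+A(4\mathbb E\Gamma+3t)}\Big].$$

A countable dense set of $\phi$ suffices here, and $A/\Sigma^2\to0$ uniformly for $K\le K_*$. For large $K$ and small $F$, the coefficient of $-K^{3/2}/g$ in the exponent approaches $4/(3\sqrt3)>3/4$. This proves (10).

If the leading index exceeds $K_*$, the same argument applies with the value of $\kappa$ belonging to $K_*$. Also, (11) is impossible if $x_n\ge3$ throughout the three blocks. A union bound over the $O(1/F)$ remaining intervals of length $3\ell$ shows that this case is negligible.

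(b) An inner block $B_i$ contributes at most $Ce^{-i}\Lambda_i^2|z^+_{n_i}/z^+_{n_j}|^2$ to $Z_j^+$. By (9) with $a=-1$, its mean is at most $Ce^{-i+(i-j)/2}$. These bounds sum to $Ce^{-j}$.

By (a), the leading index is bounded in probability. Lemma 1 then shows that $F^{-1/3}Z_S^+$ is bounded in probability. The outer contribution is $Z_S^+|z^+_{n_S}/z^+_{n_j}|^2$, and its second factor has mean at most $Ce^{(S-j)/2}$. ∎

## III. Localization lengths and averages over eigenstates

For a normalized eigenstate let

$$w_n=\varphi_n^2,\qquad \mathcal H=-\sum_n w_n\ln w_n,\qquad P_q=\sum_n w_n^q .$$

Throughout, $p=q-1$. Sums $\sum_\alpha$ run over eigenstates with energy in $I$. Averages are $\langle G\rangle=\mathcal N^{-1}\mathbb E\sum_\alpha G$, where $\mathcal N=\mathbb E\sum_\alpha1$. With the plane-wave normalization of Ref. [4],

$$L_1=\frac e2\,e^{\langle\mathcal H\rangle},\qquad L_q=\Big(\frac{\langle P_q\rangle}{m_q}\Big)^{-1/p},\qquad m_q=\frac1\pi\int_0^\pi(2\sin^2\theta)^q\,d\theta .$$

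The law to be tested is

$$\beta_q^\infty:=FL_q=\beta_q^\infty(\lambda_\infty),\qquad \beta_q^N:=L_q/N=\beta_q^N(\lambda_\infty,\lambda_N).\tag{12}$$

It requires these ratios to have positive limits under (3).

We compute averages by matching left and right solutions, as in the phase formalism and in Refs. [6,8]. Normalize $|z_m^\pm|=1$ at a site $m$, and set

$$\Theta=\theta_m^--\theta_m^+,\qquad Z=F\sum_{n<m}(\psi_n^-)^2+F\sum_{n\ge m}(\psi_n^+)^2 .$$

The eigenvalues are the solutions of $\Theta\equiv0 \pmod\pi$. At an eigenvalue, $w_n=F(\psi_n^\pm)^2/Z$.

Green's identity gives $|\partial_E\Theta|=Z/F+O_F(|\sin\Theta|)$, where the error comes from the energy dependence of (5). Thus, at fixed $F$, the phase $\Theta$ is strictly monotone wherever $|\sin\Theta|$ is small. For bounded $G$ that is piecewise continuous in $E$, it follows that

$$\mathbb E\sum_\alpha G(E_\alpha)=\frac1F\int_I dE\;\mathbb E\big[\delta(\Theta)\,Z\,G\big].\tag{13}$$

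Here $\delta$ is the $\pi$-periodic delta function, understood as a limit of approximate identities. The deterministic bound on the number of eigenvalues justifies the limit. The matching site may be piecewise constant in $E$.

To use (13) we need bounds on the density of the phase that remain uniform as $\sigma\to0$. We use splitting and integration by parts, a device familiar from central limit theorems in total variation [15].

Our assumption on the disorder allows us to write $\xi_n=\eta_nU_n+(1-\eta_n)U_n'$ with independent ingredients. Here $\eta_n\in\{0,1\}$ has mean $\delta_0>0$, and $U_n$ has density $\varrho(t)\propto\exp[-1/((t-t_-)(t_+-t))]$ on an interval $(t_-,t_+)$.

Call a block *good* if at least $\delta_0^2M/2$ of its neighbouring pairs have $\eta_n=\eta_{n+1}=1$. Outside a negligible event, every interval of length at least $cF^{-1/3}$ in $|Fn|\le6$ is good. We may therefore insert the indicator of a good block in (13). Write $\mathbb E'$ for the average over one block with this indicator, and define

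$$D=M^{-1/2}\sum_{n\in B_j}\eta_n\,\frac{\partial}{\partial U_n} .$$

**Lemma 4.** Take a block as in Lemma 1(b), or a fixed compact $s$-interval. Fix the solution at its first site, and let $\theta$ be its phase after crossing the block. If $G$ is Lipschitz in the $U_n$ and $|G|+|DG|\le C\Lambda^C$, then

$$f_G(t)=\mathbb E'[G\,\delta(\theta-t)]$$

is bounded and Hölder continuous of order $1/2$, with constants $Ce^{C\sqrt K}$. Every fixed real power of $\Lambda$ is an admissible $G$. For inner blocks with $S-j\to\infty$, one also has $f_{\Lambda^{-r}}\ge c_r>0$.

*Proof.* Each one-step matrix is affine in $U_n$, and its $D$-derivative has size $\sigma/(h\sqrt M)\le C/M$. Hence the first two derivatives of all partial transfer matrices are at most $C\Lambda^C$. The same bound holds for $D\Lambda$ and $D^2\theta$. On a good block, Green's identity and Lemma 1(b) give

$$|D\theta|=\frac{\sigma}{\sqrt M\,|z_{n_{j+1}}|^2}\sum_{n\in B_j}\eta_n\psi_n^2\ \ge\ c\,\frac{\sigma\sqrt M}{h}\Lambda^{-8}\ \ge\ \frac{c\,\Lambda^{-8}}{\sqrt{K+1}} .$$

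Let $\mathcal T=-M^{-1/2}\sum\eta_n(\varrho'/\varrho)(U_n)$. Its summands are independent and centred, so all its moments are bounded. Let ${\rm saw}(t)$ be the $\pi$-periodic function equal to $\frac12-t/\pi$ on $(0,\pi)$, so that ${\rm saw}'=\delta-1/\pi$. Integration by parts yields

$$f_G(t)=\frac1\pi\mathbb E'G+\mathbb E'\Big[{\rm saw}(\theta-t)\,(\mathcal T-D)\frac G{D\theta}\Big].$$

Lemma 1(a) now bounds $f_G$. The case $G=1$ gives

$$\mathbb E'|{\rm saw}(\theta-t)-{\rm saw}(\theta-t')|^2\le Ce^{C\sqrt K}|t-t'|,$$

and the Cauchy–Schwarz inequality gives the Hölder bound.

By Lemma 2, a deterministic translate of $f_1$ converges weakly to a wrapped Gaussian density. Equicontinuity makes the convergence uniform, so $f_1\ge c$. The last claim follows from $f_1^2\le f_{\Lambda^r}f_{\Lambda^{-r}}$. ∎

## IV. Scaling of the localization lengths and its breakdown

### A. Infinite samples

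Let $J=\mathbb R$. Let $u$ have density proportional to $1/\cosh u$ on $J$, and let $\omega$ be an independent two-sided Brownian motion with $\omega(0)=0$. Define

$$R=\frac2{\cosh u}\int_J\frac{ds}{\cosh s}\,\exp\Big[\sqrt{2g}\,\omega(s-u)-g|s-u|\Big],\tag{14}$$

$$\mathcal R_1=\exp\mathbb E\ln R,\qquad\mathcal R_q=(\mathbb ER^{-p})^{-1/p}.$$

The exponential in (14) is the envelope of Ref. [6], written in the coordinate $s$. We also define

$$\chi(p)=\max_{0\le a\le p}\big[a(1-g)-ga^2\big],\qquad\Delta(p)=2p-1-\chi(p).\tag{15}$$

From now on $a$ denotes the maximizer, $a=\min\{p,(1-g)_+/2g\}$. The function $\Delta$ is strictly increasing. It vanishes at $p=q_c-1$, where

$$q_c=\begin{cases}\dfrac{g-1+\sqrt{1+6g+g^2}}{2g},&0<g\le2\sqrt3-3,\\[2mm] \dfrac32+\dfrac{(1-g)^2}{8g},&2\sqrt3-3\le g\le1,\\[2mm] \dfrac32,&g\ge1.\end{cases}\tag{16}$$

Note that $3/2\le q_c<2$ for every $g>0$.

**Theorem 1.** For the infinite chain, in the limit (3):

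(a) If $1\le q<q_c$, then $\beta_q^\infty\to\mathcal R_q\in(0,\infty)$.

(b) For every $q>1$,

$$\langle P_q\rangle=F^{\tau_q+o(1)},\qquad\tau_q=\min\Big\{q-1,\ \frac{q+\chi(q-1)}3\Big\}.\tag{17}$$

For $q>q_c$ it follows that $\beta_q^\infty=F^{\Delta(p)/(3p)+o(1)}\to0$, so (12) fails. Equation (1) is the case $q=2$.

*Proof.* Let $A_j=\mathbb E\sum_\alpha\sum_{n\in B_j}w_n^q$. We first prove upper bounds for every $p\ge0$, then a matching lower bound.

*Bounded $s$.* Take a compact $s$-interval of the sample, match at its midpoint, and use its two halves as blocks. Equations (6) and (13) and Lemma 4 give, for every site of the interval,

$$\mathbb E\sum_\alpha w_n^q\le C|I|F^p .\tag{18}$$

*Inner blocks.* Fix $j_0\ge0$ with $B_{j_0}$ inside the sample. For $j_0+2\le j<S$, match at $n_j$. On $B_j$ we have $w_n\le CFe^j\Lambda_j^2/Z$, so

$$A_j\le CF^{p-1}e^{(p-1)j}\int_IdE\;\mathbb E\big[\delta(\Theta)\Lambda_j^{2q}Z^{-p}\big].$$

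Equation (6), applied to $B_j$ and to $B_{j_0}$, gives two lower bounds:

$$Z\ge ce^{-j}\Lambda_j^{-6},\qquad Z\ge c\Lambda_{j_0}^{-6}\,e^{-(X_{j_0}+\dots+X_{j-1})}.\tag{19}$$

Here the $X_i$ refer to $\psi^-$. Use the first bound for $Z^{-(p-a)}$ and the second for $Z^{-a}$.

Bound $e^{aX_{j-1}}$ by $\Lambda_{j-1}^{2a}$ and average over $B_{j-1}$. The phase $\theta^+_{n_j}$ does not depend on this block, so Lemma 4 removes $\delta(\Theta)$ at constant cost. By (9), the remaining expectation is at most $Ce^{[p-a+ga(1+a)+\varepsilon]j}$. Therefore

$$A_j\le C\,\frac{|I|}F\,F^p\,e^{(\Delta+\varepsilon)j}.\tag{20}$$

*Outer blocks.* Consider eigenstates with leading index $K\le K_*$, and put $j=S+K$. They satisfy

$$\sum_{n\ge n_S}w_n^q\le C\ell\,e^{qK}\max_{B_j}w_n^q,$$

and $\mathcal L_K$ occurs. Repeat the preceding argument, matching at $n_{j-1}$ and applying Lemma 4 to $B_{j-2}$. The event $\mathcal L_K$ is independent of that block and of all earlier ones.

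The first bound in (19) becomes $Z\ge ce^{-S}(K+1)^{-1/2}\Lambda_{j-1}^{-6}$. By Lemma 1(a), the outer blocks in the second bound cost at most

$$\prod_{K'<K}Ce^{2a\sqrt{K'}}\le\exp\big(CK+\tfrac43aK^{3/2}\big).$$

Hölder's inequality bounds $\mathbb E[1_{\mathcal L_K}(\Lambda_{j-1}\Lambda_j)^C]$ by $Ce^{C\sqrt K}\mathbb P(\mathcal L_K)^{19/20}$. With (10) we obtain

$$\mathbb E\sum_\alpha\sum_{n\ge n_S}w_n^q\le C\frac{|I|}FF^pe^{(\Delta+\varepsilon)S}\sum_{K\ge0}\exp\Big[CK+\Big(\frac{4a}3-\frac{57}{80g}\Big)K^{3/2}\Big].\tag{21}$$

The series converges, because $4a/3\le2/(3g)<57/(80g)$. The left side of the chain is treated by reflection.

*Lower bound.* Take $j=\lfloor(1-\varepsilon)S\rfloor$, match at $n_j$, and write $\Lambda=\Lambda_{j-1}$. Equation (6) and Jensen's inequality give

$$\sum_{n\in B_{j-1}}w_n^q\ge cM_{j-1}\Big(\frac{Fe^j}{\Lambda^8Z}\Big)^q,\qquad Z\le C\Lambda^4\big(Z_{j-1}^-+Z_j^++e^{-j}\big).$$

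The last bracket does not depend on $B_{j-1}$. The lower bound in Lemma 4 therefore yields

$$A_{j-1}\ge cF^{p-1}e^{(2p-1)j}\int_IdE\;\mathbb E\big(e^jZ_{j-1}^-+e^jZ_j^++1\big)^{-p}.\tag{22}$$

The variables $e^jZ_j^+$ and $Z_{j_0}^-$ are bounded in probability. This follows from Lemma 3(b), its reflection, and Lemma 1. We condition on the disorder that determines them, on an event of probability at least $1/2$ where both are at most $C$. Then

$$Z_{j-1}^-\le C\sum_{i=j_0}^{j-2}e^{-i}\Lambda_i^2\,e^{-(X_i+\dots+X_{j-2})}.\tag{23}$$

Tilt the law of the blocks $j_0,\dots,j-2$ by the density

$$\prod_i\frac{e^{aX_i}}{\mathbb E[e^{aX_i}\mid\text{preceding blocks}]}.$$

By Lemmas 1 and 2, the tilted conditional means of the $X_i$ tend uniformly to $g(1+2a)$, and their conditional variances are bounded. By Doob's inequality, with tilted probability tending to one, every sum in the exponents of (23) is within $\varepsilon j$ of $g(1+2a)(j-1-i)$.

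On this event the tilting density is at most $e^{(ga^2+C\varepsilon)j}$, by (9). Its original probability is therefore at least $e^{-(ga^2+C\varepsilon)j}$. We may also require $\Lambda_i\le e^{\varepsilon j}$ for all $i$, since this fails with probability at most $C_rje^{-r\varepsilon j}$ for every $r$. Equation (23) then gives

$$e^jZ_{j-1}^-\le e^{[(1-g-2ga)_++C\varepsilon]j}.$$

In each of the cases $a=p$, $a=(1-g)/2g$ and $a=0$, one has $ga^2+p(1-g-2ga)_+=\chi(p)$. Thus (22) becomes

$$A_{j-1}\ge c\,\frac{|I|}F\,F^p\,e^{(\Delta-C\varepsilon)S}.\tag{24}$$

*Conclusion.* Let $Y_F$ be the value of $w_n/F$ at a site chosen with probability $w_n$, so that $\mathbb Ef(Y_F)=\langle\sum_nw_nf(w_n/F)\rangle$. Theorem 3 below shows that $\mathcal N\asymp|I|/F$ and that $Y_F$ converges in law to $Y=2\sin^2\vartheta/R$. From the present proof it uses only the upper bounds at $p=0$.

Since $\mathbb EY_F^p=F^{-p}\langle P_q\rangle$, Fatou's lemma gives $\langle P_q\rangle\ge cF^p$. Together with (18), (20), (21), (24) and $e^{-S}\asymp F^{1/3}$, this gives $\tau_q=p-\max(\Delta,0)/3$. That is (17).

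For $q<q_c$, the upper bounds show that a moment of $Y_F$ of order greater than $p$ is bounded. Hence $\mathbb EY_F^p\to\mathbb EY^p=m_q\mathbb ER^{-p}$, which proves (a) for $q>1$.

For $q=1$ we must also control small values of $Y_F$. Equation (4) implies $\sum x_n^2w_n\le9$. By the Cauchy–Schwarz inequality,

$$\Big(\sum_n\sqrt{w_n}\Big)^2\le10\sum_n\frac1{1+x_n^2}\le \frac CF.$$

Thus $\mathbb EY_F^{-1/2}\le C$, and $\ln Y_F$ is uniformly integrable. Since $\mathbb E\ln(2\sin^2\vartheta)=1-\ln2$, we obtain $FL_1\to\exp\mathbb E\ln R$. ∎

For $g\ge1$ the anomalous exponent is $q/3$. This is what a fraction $F^{1/3}$ of the states, each confined to $F^{-1/3}$ sites at a turning point, would contribute. For $g<1$, Eq. (24) is obtained from rare envelopes whose growth rate towards the turning point is $g(1+2a)$ instead of $g$.

Translation by one site shifts the spectrum by $F$ without changing the law of the disorder. The limits are therefore the same for a fixed energy window, as used in Ref. [4]. When $|I|$ is a multiple of $F$, this symmetry identifies $\langle P_2\rangle$ with the mean of $\sum\varphi_0^4$ over all eigenstates. So Eq. (1) also gives the long-time averaged probability of return to the initial site.

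The entropic scaling function has the limiting forms

$$\mathcal R_1=\pi\Big[1-\frac{7\zeta(3)}{\pi^2}\,g+o(g)\Big]\quad(g\to0),\qquad\mathcal R_1\sim\frac{e^{1+\gamma_E}}{2g}\quad(g\to\infty),\tag{25}$$

where $\gamma_E$ is Euler's constant.

To obtain the first, note that $\mathbb E\ln\cosh u=\ln2$, and expand $\mathbb E\ln R$ to second order in $\sqrt g$. The exponential tails of $1/\cosh s$ justify differentiation under the expectation. With $u'$ an independent copy of $u$, the drift contributes $-g\,\mathbb E|u-u'|$ and the Brownian term contributes $\frac g2\mathbb E|u-u'|$. Finally,

$$\tfrac12\mathbb E|u-u'|=\frac1{\pi^2}\int_0^\pi\frac{k(\pi-k)}{\sin k}\,dk=\frac{7\zeta(3)}{\pi^2}.$$

For the second, bound $\cosh u/\cosh s$ between $e^{\pm|s-u|}$. By Dufresne's identity [16], $g\int_0^\infty e^{\sqrt{2g}\,\omega(t)-g\mu t}dt$ is the reciprocal of a gamma variable of shape $\mu$. Here $\mu=1\pm1/g\to1$. For two independent unit exponential variables, the mean logarithm of the sum of their reciprocals is $1+\gamma_E$. This gives (25).

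The weak-field plateau of $\beta_1^\infty$ is thus $\pi$, and it is approached as $1/\lambda_\infty$. The fit $4.45\,(1-e^{-0.55\lambda_\infty})$ of Ref. [4] was obtained for box widths $W\ge2.62$ and fields up to $2$. It is not the limiting function. The decay of $\beta_2^\infty$ has exponent at most $1/3$, which may explain why it went unnoticed at those parameters.

### B. Finite samples

For a finite sample, define $R$ and $\mathcal R_q$ by (14) with

$$J=\{s:\ -E_0<2\tanh s<b-E_0\},\qquad b=\lambda_\infty/\lambda_N .$$

The sample contains a turning point exactly when $b>2+E_0$.

**Theorem 2.** If $b<2+E_0$, then $\beta_q^N\to\mathcal R_q/b\in(0,\infty)$ for every $q\ge1$. If $b>2+E_0$, this limit holds for $1\le q<q_c$, while (17) holds for every $q>1$. In the second case $\beta_q^N\to0$ for $q>q_c$.

*Proof.* If $b<2+E_0$, the whole sample is a compact $s$-interval. Equation (18) then bounds all positive moments of $Y_F$, and the conclusion of the preceding proof applies to every $q$.

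If $b>2+E_0$, Eq. (18) covers the region between the left wall and $B_{j_0+2}$. The bounds (20), (21) and (24) are unchanged. The variable $Z_{j_0}^-$ is now bounded in probability by Lemma 1 alone. ∎

At a given energy, two-parameter scaling of $L_2$ therefore holds for $\lambda_\infty/\lambda_N<2+E_0$ and fails for $\lambda_\infty/\lambda_N>2+E_0$.

## V. The distribution of eigenvector components

We now prove the limit law used above. Let $\vartheta$ be independent of $R$, with density $(2/\pi)\sin^2\vartheta$ on $(0,\pi)$.

**Theorem 3.** For infinite and finite samples,

$$\mathcal N\sim\frac{|I|}{\pi F}\int_J\frac{ds}{\cosh s},\qquad Y_F\Longrightarrow Y=\frac{2\sin^2\vartheta}R .\tag{26}$$

*Proof.* Let $f$ be either constant, or smooth with compact support in $(0,\infty)$. Match at a site $m$ with $s_m\to u\in J$. By (13),

$$\mathbb E\sum_\alpha w_mf\Big(\frac{w_m}F\Big)=\frac1{h_m}\int_IdE\;\mathbb E[\delta(\Theta)G],\qquad G=\sin^2\theta_m^+\;f\Big(\frac{\sin^2\theta_m^+}{h_mZ}\Big).\tag{27}$$

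At fixed energy the two solutions are independent, and each is propagated towards $m$. Lemma 2 gives the limit of the part of $Z$ with $|s|\le L$. By Lemma 3(b), the rest tends to zero in probability when $F\to0$ and then $L\to\infty$. Hence $2h_mZ$ converges in law to $R$, conditioned on $u$.

Now choose $E$ uniformly in $I$. We claim that for almost every $u$, the phases $\theta_m^\pm$ become uniform modulo $\pi$, and independent of each other and of $Z$. It suffices to show that their nonconstant Fourier modes, multiplied by bounded continuous functions of the two parts of $Z$, have vanishing means.

On a side with a turning point, apply Lemma 2 over an $s$-interval of length $T$ ending at $m$. The limiting phase noise is independent of the amplitude. A mode $e^{2ir\theta}$ with $r\neq0$ acquires the factor $e^{-3gr^2T}$, and $T$ is arbitrary.

On a side with a wall, Lemma 2 expresses the phase as a deterministic term $\Phi^\pm(E)$ plus a fluctuation. The joint limit law of the fluctuation and the amplitude does not depend on $E\in I$. Since $\partial_Ek_n=1/2h_n$, we have, uniformly on $I$,

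$$F\partial_E\Phi^-\to\int_{\inf J}^u\frac{ds}{\cosh s},\qquad F\partial_E\Phi^+\to-\int_u^{\sup J}\frac{ds}{\cosh s}.$$

Except for countably many $u$, no nontrivial integer combination of these limits vanishes. As $|I|/F\to\infty$, the energy average removes all remaining nonconstant modes. This proves the claim.

Apply Lemma 4 to a short fixed $s$-interval immediately to the left of $m$. By (6), $|DZ|\le C\Lambda^CZ$, so $G$ is admissible. The functions

$$t\mapsto\frac1{|I|}\int_IdE\;\mathbb E[\delta(\Theta-t)G],$$

with the good-block indicator inserted, are therefore equicontinuous. By the claim they converge weakly to the constant $(2\pi)^{-1}\mathbb E[f(Y)\mid u]$. Hence they converge at $t=0$.

The density of sites is $dm=2h_m^2\,du/F$. Summing (27) over $m$ gives

$$\frac F{|I|}\,\mathbb E\sum_\alpha\sum_mw_mf(w_m/F)\to\frac1\pi\int_J\frac{du}{\cosh u}\,\mathbb E[f(Y)\mid u].$$

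Here (18) provides dominated convergence on compact sets. Equations (20) and (21) at $p=0$, where $\Delta=-1$, control the remaining sites. Taking $f=1$ gives $\mathcal N$, and the other test functions give the limit law. ∎

In the variable $r=\ln(w_nl_{\rm el})$ of Ref. [4], the mean number of components in $dr$, divided by $l_{\rm el}$, tends to $e^{-r}\,\mathbb P(\ln Y\in dr)$ on bounded ranges of $r$. The distribution thus scales, as was observed there.

This does not imply (12) for all $q$, because the limit law is heavy-tailed when the sample contains a turning point. Indeed, take $u$ large. By the Cameron–Martin formula, with probability $e^{-(ga^2+o(1))u}$ the exponent in (14) equals $-g(1+2a)(u-s)+o(u)$ throughout $[j_0,u]$. As in the derivation of (24), this gives

$$\mathbb E[R^{-p}\mid u]\ge e^{(2p-\chi(p)-o(1))u}.$$

The density of $u$ decays as $e^{-u}$. Hence $\mathbb EY^{q-1}=\infty$ for $q>q_c$, whereas it is finite for $q<q_c$ by Theorems 1 and 2.

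## VI. Summary

We have analyzed the Anderson chain in a constant field, in the weak-field limit at a fixed ratio of the Anderson and Stark lengths. The distribution of eigenvector components has a scaling limit that depends on the disorder only through its variance. The lengths $L_q$ with $q<q_c$, including the entropic length, obey the one- and two-parameter laws proposed in Ref. [4]. Their scaling functions are given by the Brownian functional (14).

For $q>q_c$ those laws fail in infinite samples, and in finite samples that contain a turning point. The mean participation ratios then follow the exponents (17). Since $q_c<2$, this covers the usual inverse participation ratio and all higher ones. At $E_0=1$, the exponent $\tau_2$ is nonanalytic at $\lambda_\infty=3$ and at $\lambda_\infty=9$.

We have not determined the subpower factors in (17), the limit of $\beta_q$ exactly at $q=q_c$, or the behaviour when a wall coincides with a turning point. Whether quasi-1D models in a field show the same anomaly also remains open.
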